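\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\bad}{bad}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\title{Approximate Learning of Causal Graphs\\ at the Optimal Intervention Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the design of cheap interventions for orienting a causal graph with latent variables, when an undirected graph on $n$ nodes containing the causal edges is known. Addanki, McGregor and Musco showed that if $\eps n^2$ edges may be left unresolved, then one can come within a factor of about $2$ of the optimal cost of learning all directions, and about $4$ for ancestral relations. We reduce both factors to $1$, the best possible constant. Our algorithm allows any number of interventions and any nonnegative costs. Its running time is the size of the graph times $\exp(\widetilde O(1/\eps))$, where the previous factor was $\exp(\widetilde O(W^2/\eps^6))$ for costs in $[1,W]$. A polynomial saving in our exponent would carry over to 3SAT.

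We then settle the case in which only $\eps|E|$ edges may be left unresolved. With $m\ge2\log(1/\eps)$ interventions, let $w$ be the least integer with $\binom mw\ge1/\eps$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best factor achievable in polynomial time is $w\pm O(1)$ for both problems. This proves a conjecture of the same authors.
\end{abstract}

\section{Introduction}
Observational data can show that two variables are causally related without showing which is the cause. In Pearl's framework \cite{Pearl}, the direction is found by fixing some variables and watching how the others respond. Such experiments are expensive, and some variables are much harder to control than others. The \emph{linear cost model} \cite{KDV} gives each variable a price, charged once for every experiment that fixes it. The task is to choose at most $m$ experiments of least total price that determine all directions.

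Once an undirected graph containing the causal edges is known, this is a combinatorial problem, even with latents. One needs a cheap \emph{separating set system} to orient known causal edges, and a cheap \emph{strongly separating set system} to find the ancestral relations along the edges of a supergraph. Addanki, McGregor and Musco \cite{AMM} gave evidence that neither problem has an $o(\log n)$-approximation. They therefore allowed $\eps n^2$ edges to remain unresolved, while still comparing the cost with that of resolving every edge. They obtained factors close to $2$ and $4$ \cite[Theorems 4.6 and 5.2]{AMM}, and we know of no later improvement. They also conjectured that no constant factor is possible on sparse graphs if only $\eps|E|$ edges may be left.

\subsection{Our Results}
Our main result is that, with $\eps n^2$ unresolved edges, nothing need be lost in the cost (Theorems~\ref{thm:sep} and~\ref{thm:strong}).

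\begin{center}
\begin{tabular}{lcc}
 & \cite{AMM} & This paper\\\hline
Factor, separating & $2+e^{-\Omega(m)}$ & $1$\\
Factor, strongly separating & $4+e^{-\Omega(m)}$ & $1$\\
Number of interventions $m$ & $\Omega(\log(1/\eps))$ & any\\
Costs & in $[1,W]$ & any nonnegative\\
Time & $n^2\exp(\widetilde O(W^2/\eps^6))$ & $(n+|E|)\exp(\widetilde O(1/\eps))$
\end{tabular}
\end{center}

A factor below $1-4\eps$ is impossible. Moreover, achieving factor $1$ in time $\exp(\eps^{-c})\poly(n)$ would solve 3SAT with $k$ clauses in time $\exp(k^{c+o(1)})$ (Theorem~\ref{thm:time}). We state this as a reduction and do not assume the Exponential Time Hypothesis, a refutation of which has been announced \cite{ETH}.

The algorithm keeps a list of candidate labels at each node and shrinks the lists until their cheapest entries rarely conflict. Two ideas give the running time. First, a harmonic potential makes the number of steps polylogarithmic in the number of labels. Second, only $\exp(O(\log^2(1/\eps)))$ labels are ever needed. For strong separation we deduce this from the Kruskal--Katona theorem.

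When only $\eps|E|$ edges may be left, we determine the approximation threshold up to an additive constant (Theorems~\ref{thm:upper} and~\ref{thm:lower}). For $m=\Theta(\log(1/\eps))$ it is $\Theta(\log(1/\eps))$, already on graphs with $|E|\le n$. Thus no factor independent of $\eps$ is possible, as conjectured in \cite{AMM}.

\subsection{Other Related Work}
Minimum cost designs have been studied on chordal graphs, where a factor close to $2$ is known for separation \cite{LKDV}, and on complete graphs \cite{HEH,AKMM}, where a factor $2$ is known for strong separation. The algorithms of \cite{AMM} combine these methods with an independent set tester of \cite{GGR}.

Guessing the labels of a sample is the standard approach to dense problems \cite{AKK,GGR}, and gives exponents at least quadratic in $1/\eps$. Our two ways of shrinking lists come from the container method \cite{KW} and from testers for colorability and satisfiability \cite{AK,Sohler,BS1,BS2,Xu}. The best of those testers use $\widetilde O(k/\eps)$ samples for $k$ labels, whereas we need at least $1/\eps$ labels. A polylogarithmic dependence on $k$, with a higher power of $1/\eps$, appears in \cite{BCCFM}.

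For sparse graphs, our algorithm applies the rounding of Frieze and Jerrum \cite{FJ} (see also \cite{NZ}) to the Lov\'asz relaxation \cite{LovTheta}. Our hardness proof uses the reduction of Dinur, Mossel and Regev \cite{DMR} in the form given by Guruswami and Sinop \cite{GS}, followed by random sparsification in the spirit of \cite{Trevisan}. It starts from the 2-to-1 Games Theorem \cite{DKKMS,KMS} and does not need the recent results on perfect completeness, such as \cite{FMW}.

\section{Preliminaries}
\noindent\textbf{Causal Graph Model.} We adopt the model of \cite[Section 2]{AMM}. The causal graph is acyclic, each latent has two observed children, and the Markov and faithfulness conditions hold under all interventions. The input is a simple undirected graph $G=(V,E)$ on the $n$ observed variables. In \emph{observable graph recovery}, $E$ consists of the direct causal relations, and we want their directions. In \emph{ancestral graph recovery}, $E$ only contains these relations, and for each edge we want to know which endpoint, if any, is an ancestor of the other.

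\smallskip\noindent\textbf{Intervention Sets.} We describe interventions $S_1,\dots,S_m\subseteq V$ by the \emph{labeling} $L(v)=\{i:v\in S_i\}$. Thus a \emph{label} is a subset of $[m]$.

\smallskip\noindent\textbf{Cost Model.} Each node has a cost $C(v)\ge0$, and $C(L)=\sum_vC(v)|L(v)|$. Arithmetic on costs takes unit time. We write $\log$ for the binary logarithm.

\section{Separating Set Systems}\label{sec:ss}
\begin{definition}
In the \emph{separating} problem, two labels \emph{clash} if they are equal. In the \emph{strongly separating} problem, they clash if one contains the other. An edge is \emph{bad} for $L$ if the labels of its endpoints clash, and $\bad(L)$ is the number of bad edges. The labeling is \emph{(strongly) separating} if $\bad(L)=0$, and \emph{$\eps$-(strongly) separating} if $\bad(L)<\eps n^2$.
\end{definition}

Let $\OPT$ be the least cost of a labeling with no bad edges. We assume that $m$ is large enough for one to exist. The causal model enters only through the following fact \cite[Claim 4.1, Lemma 5.1, Appendices C and D]{AMM}. Every edge that is not bad can be resolved, and resolving all edges requires in general that none be bad. Here observable graph recovery corresponds to separation, and ancestral graph recovery to strong separation. So $\OPT$ is the benchmark used in \cite{AMM}.

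\paragraph{Remark.} No algorithm can guarantee a factor below $1-4\eps$. Take $K_{n/2,n/2}$ with unit costs and $m\ge2$, and suppose that $z_1$ and $z_2$ nodes on the two sides have the empty label. For separation, $\OPT=n/2$, and $z_1z_2<\eps n^2$ implies $z_1+z_2\le n/2+2z_1z_2/n<n/2+2\eps n$. For strong separation, $\OPT=n$, and $(z_1+z_2)n/4\le\bad(L)<\eps n^2$. In both cases $C(L)\ge n-z_1-z_2>(1-4\eps)\OPT$.

\medskip
We next limit the speed at which factor $1$ can be achieved.

\begin{theorem}\label{thm:time}
Let $f$ be nondecreasing. Suppose that, for either problem, an algorithm running in time $f(1/\eps)\poly(n)$ finds with probability $2/3$ a labeling with $\bad(L)<\eps n^2$ and $C(L)\le\OPT$. Then 3SAT with $k$ clauses can be solved in randomized time $f(k\polylog k)\poly(k)$. This holds even if the algorithm only handles unit costs and $m=(A+o(1))\log(1/\eps)$, for any fixed $A>0$.
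\end{theorem}
\begin{proof}
Dinur's quasilinear PCP \cite{Dinur} gives a constant $c\in(0,1)$ and a polynomial time map to 3-CNF formulas with $K\le k\polylog k$ clauses. Satisfiable formulas stay satisfiable, and for unsatisfiable ones every assignment falsifies at least $cK$ clauses. We may assume that $K$ is large. Put $m=\lceil A\log K\rceil\ge5$.

We build at most $7K$ \emph{gadget nodes}, each with a list of colors. A variable has a node with list $\{4,5\}$, read as false and true. A clause with $\ell\le 3$ literals has a node with list $[\ell]$. Its $i$th literal has a node with list $\{i,b\}$, where $b\in\{4,5\}$ is the value of the variable that falsifies the literal. This node is adjacent to its clause and to its variable.

A satisfying assignment extends to a proper list coloring. Each clause takes the index $i$ of a true literal, that literal takes $b$, and the other literals take their own indices. Conversely, in any list coloring, a falsified clause of color $i$ has a monochromatic edge at its $i$th literal.

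Add a complete multipartite graph with parts $Q_1,\dots,Q_m$ of size $mK$. Join each gadget node to all of $Q_j$ for every $j$ outside its list. Let $N$ be the number of nodes so far. For the separating problem only, add a set $Q_0$ of $2N$ nodes, each adjacent to these $N$ nodes. Use unit costs and $\eps=cK/n^2$, so that $1/\eps=\Theta(m^4K)$.

If the formula is satisfiable then $\OPT\le N$: give $Q_j$ the label $\{j\}$, give the gadget nodes their colors as singletons, and give $Q_0$ the label $\emptyset$.

Now let $L$ be any labeling with $C(L)\le N$ and $\bad(L)<cK$. No node outside $Q_0$ has the label $\emptyset$. For strong separation, this is because all degrees are at least $K$. For separation, it is because at least $N\ge K$ nodes of $Q_0$ have that label. Hence all $N$ nodes outside $Q_0$ have singleton labels. For $j\ge1$, some singleton occurs at least $K$ times in $Q_j$. These singletons are distinct for distinct $j$, so we may rename them $\{j\}$. A gadget node colored outside its list would then have $K$ bad edges. So $L$ gives a list coloring that falsifies fewer than $cK$ clauses, and the formula is satisfiable. Running the algorithm and checking its output therefore decides satisfiability.
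\end{proof}

\section{Observable Graph Recovery}\label{sec:obs}
We first reduce the number of labels that have to be considered. We then show how to compete with any labeling that uses only these labels and has very few bad edges. The second step works for both notions of clash.

\subsection{Reducing the Number of Labels}
For $0<\eta\le1/2$, define
\[
m'=\min\{m,\lceil1/\eta\rceil\},\qquad t=\lceil\log(2m'/\eta)\rceil,\qquad \Sigma_\eta=\{a\subseteq[m']:|a|\le2t\}.
\]
Whatever the value of $m$, we have $t=O(\log(1/\eta))$ and $\ln|\Sigma_\eta|=O(\log^2(1/\eta))$.

\begin{lemma}\label{lem:few}
If $L^*$ is separating, then there is $L^\circ:V\to\Sigma_\eta$ with $\bad(L^\circ)\le\eta n^2$ and $|L^\circ(v)|\le|L^*(v)|$ for all $v$.
\end{lemma}
\begin{proof}
If some nodes are spread as evenly as possible over at least $1/\eta$ labels, then each shares its label with fewer than $\eta n$ others. If $m\ge\lceil1/\eta\rceil$, keep the empty labels and spread the other nodes over the $m'$ singletons. Otherwise $m'=m$. If $m\le2t$, take $L^\circ=L^*$. If $m>2t$, spread the nodes with $|L^*(v)|\ge t$ over the $\binom mt\ge2^t\ge1/\eta$ labels of size $t$, and keep all other labels.
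\end{proof}

\subsection{Shrinking the Lists}
Fix a family $\Sigma$ of labels of size at most $h$, and a parameter $\gamma>0$. Each node $v$ keeps a list $\Lambda(v)\subseteq\Sigma$. Let $\nu_v$ be the uniform distribution on the labels of \emph{minimum size} in $\Lambda(v)$, with $\nu_v=0$ if the list is empty. For $v\in V$ and $a\in\Sigma$, define
\[
\load(v,a)=\sum_{u:\,uv\in E}\nu_u(\{b: b\text{ clashes with }a\}).
\]
Call $(v,a)$ \emph{overloaded} if $\load(v,a)>\gamma n$. These quantities always refer to the current lists. Put
\[
P=(h+1)(1+\ln|\Sigma|),\qquad T=\lfloor P/\gamma\rfloor.
\]

\begin{algorithm}[ht]
\caption{\textsc{Trial}$(G,C,\Sigma,\gamma)$}
\begin{algorithmic}[1]
\State Set $\Lambda(v)=\Sigma$ for all $v$.
\For{$T+1$ steps} make one of the following three moves, chosen uniformly at random.
\State \textbf{Reveal:} Pick $v\in V$ and $a\in\Sigma$ uniformly. Delete all labels that clash with $a$ from the lists of the neighbors of $v$.
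\State \textbf{Prune:} Simultaneously, for all overloaded pairs $(v,a)$, delete $a$ from $\Lambda(v)$.
\State \textbf{Stop:} Draw $X(v)\sim\nu_v$ independently, with $X(v)=\emptyset$ if $\Lambda(v)$ is empty. Reset to $\emptyset$ the $\lfloor\gamma n\rfloor$ nodes with the largest $C(v)|X(v)|$, and \textbf{return} the resulting labeling.
\EndFor
\State \textbf{return} failure.
\end{algorithmic}
\end{algorithm}

The idea is as follows. If the correct label of many nodes is overloaded, then revealing one of these labels shrinks many lists. If not, then pruning rarely deletes a correct label. A node whose correct label survives never pays more than it should.

\begin{lemma}\label{lem:trial}
Suppose that $3\gamma P\le1$, and let $L^\circ:V\to\Sigma$ satisfy $\bad(L^\circ)\le\gamma^6n^2$. With probability at least $\frac12\big(\gamma^3/(3|\Sigma|)\big)^{T+1}$, \textsc{Trial} returns $L$ with $\bad(L)\le4\gamma n^2$ and $C(L)\le C(L^\circ)$.
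\end{lemma}
\begin{proof}
Put $\beta=\gamma^3$. Call a node \emph{dirty} if it lies on more than $\beta n$ bad edges of $L^\circ$. At most $2\beta n$ nodes are dirty. Call $v$ \emph{lost} if $L^\circ(v)\notin\Lambda(v)$. For the current lists, let
\[
O=\{v:(v,L^\circ(v))\text{ is overloaded}\},\qquad M=\sum_v\nu_v(\{a:(v,a)\text{ is overloaded}\}).
\]
Define the \emph{good} moves as follows.
\begin{enumerate}
\item[(i)] If $|O|>3\beta n$: Reveal with $v\in O$ not dirty and $a=L^\circ(v)$.
\item[(ii)] If $|O|\le3\beta n$ and $M\ge\gamma n$: Prune.
\item[(iii)] Otherwise: Stop.
\end{enumerate}
Given any history, the next move is good with probability at least $\beta/(3|\Sigma|)$. Consider a run in which all moves are good.

\emph{The run stops in time.} Let $H(k)=\sum_{i=1}^k1/i$, and define
\[
\Phi=\sum_v\sum_{\ell=0}^hH\big(|\{a\in\Lambda(v):|a|=\ell\}|\big).
\]
Always $0\le\Phi\le Pn$. Since $H(k)-H(k-d)\ge d/k$, deleting a set $D$ of labels from $\Lambda(u)$ lowers $\Phi$ by at least $\nu_u(D)$. So a move of type (i) lowers $\Phi$ by at least $\load(v,L^\circ(v))>\gamma n$, and a move of type (ii) lowers it by at least $M\ge\gamma n$. There are at most $T$ such moves, and the run reaches (iii).

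\emph{Few nodes are lost.} In (i), a node can become lost only if it is joined to $v$ by a bad edge of $L^\circ$. There are at most $\beta n$ such nodes. In (ii), only nodes of $O$ can become lost. Hence the final set $B$ of lost nodes has size at most $3\beta nT\le3\gamma^2Pn\le\gamma n$.

\emph{Cost.} For $v\notin B$ we have $|X(v)|\le|L^\circ(v)|$, because $\nu_v$ is supported on the smallest labels of a list containing $L^\circ(v)$. The algorithm removes the $\lfloor\gamma n\rfloor\ge|B|$ largest terms of $\sum_vC(v)|X(v)|$. Therefore
\[
C(L)\le\sum_{v\notin B}C(v)|X(v)|\le C(L^\circ).
\]

\emph{Bad edges.} At the final move $M<\gamma n$, and all loads are at most $n$. The expected number of bad edges of $X$ between nodes with nonempty lists is
\[
\frac12\sum_v\sum_a\nu_v(a)\load(v,a)\le\frac12(\gamma n^2+Mn)\le\gamma n^2.
\]
With probability at least $1/2$, this number is at most $2\gamma n^2$. Nodes with empty lists are lost, so they lie on at most $\gamma n^2$ edges. The nodes that are reset also lie on at most $\gamma n^2$ edges.
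\end{proof}

\subsection{Approximation Guarantee}
\begin{theorem}\label{thm:sep}
For any $m$, any nonnegative costs, and $\eps,\delta\in(0,1/2]$, there is an algorithm that with probability at least $1-\delta$ returns an $\eps$-separating labeling of cost at most $\OPT$. Its running time is
\[
(n+|E|)\cdot\exp\big(O(\eps^{-1}\log^5(1/\eps))\big)\cdot\log(1/\delta).
\]
\end{theorem}
\begin{proof}
Take $\gamma=\eps/5$, $\eta=\gamma^6$, $\Sigma=\Sigma_\eta$ and $h=2t$. Then $P=O(\log^3(1/\eps))$, uniformly in $m$. After decreasing $\eps$ to an absolute constant if necessary, we have $3\gamma P\le1$.

Apply Lemma~\ref{lem:few} to an optimal labeling, and Lemma~\ref{lem:trial} to the resulting $L^\circ$. A single trial returns an $\eps$-separating labeling of cost at most $\OPT$ with probability at least $\pi$, where
\[
\ln(1/\pi)=O\big((T+1)\log(|\Sigma|/\gamma)\big)=O(\eps^{-1}\log^5(1/\eps)).
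\]
Run $\lceil\pi^{-1}\ln(1/\delta)\rceil$ trials and return the cheapest output that is $\eps$-separating. Each move takes time $(n+|E|)\poly(|\Sigma|,h)$, using linear time selection for Stop.
\end{proof}

\paragraph{Remark.} The proof compares label sizes node by node. It therefore applies to any cost of the form $\sum_vf_v(|L(v)|)$, with each $f_v$ nondecreasing and $f_v(0)=0$.

\section{Ancestral Graph Recovery}
For strong separation, only Lemma~\ref{lem:few} has to be replaced. We can no longer spread nodes over arbitrary labels of size $t$, since such a label may contain the label of a neighbor. Instead we move each large label to one of its own subsets, one level at a time, as in Sperner's proof of his theorem.

For a family $\mathcal F$ of $s$-sets, let $\partial\mathcal F$ be the family of $(s-1)$-sets contained in a member of $\mathcal F$. Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{LovBook} says that if $|\mathcal F|=\binom xs$ for a real $x\ge s$, then $|\partial\mathcal F|\ge\binom x{s-1}$. This is at least $|\mathcal F|$ if $x\le2s-1$, and at least $\binom{2s-1}{s-1}\ge2^{s-1}$ otherwise. Hence
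\begin{equation}\label{eq:shadow}
|\partial\mathcal F|\ge\min\{|\mathcal F|,2^{s-1}\}.
\end{equation}

\begin{lemma}\label{lem:fewstrong}
If $L^*$ is strongly separating, then there is $L^\circ:V\to\Sigma_\eta$ with $\bad(L^\circ)\le\eta n^2$, in the strong sense, and $|L^\circ(v)|\le|L^*(v)|$ for all $v$.
\end{lemma}
\begin{proof}
If $m\ge\lceil1/\eta\rceil$, use singletons as in Lemma~\ref{lem:few}. This is valid because the nodes with $L^*(v)=\emptyset$ are isolated.

Otherwise $m'=m$. Put $\theta=\eta/(2m)$, so that $2^t\ge1/\theta$. Suppose that all current labels have size at most $s$, where $s>t$. We show how to replace each label of size $s$ by a subset of size $s-1$ while creating at most $2\theta n^2$ new bad edges. Doing this for $s=m,m-1,\dots,t+1$ proves the lemma.

Call a label of size $s$ \emph{popular} if at least $\theta n$ nodes carry it. There are at most $1/\theta\le2^{s-1}$ popular labels. By \eqref{eq:shadow} and Hall's theorem, we can assign them distinct subsets of size $s-1$. Move their nodes accordingly.

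Let $U$ be the set of remaining nodes with labels of size $s$. If $U$ is nonempty, then $\theta n>1$. If $U'\subseteq U$ carries the family of labels $\mathcal F$, then by \eqref{eq:shadow},
\[
|U'|\le\theta n\min\{|\mathcal F|,1/\theta\}\le\theta n\,|\partial\mathcal F|.
\]
By Hall's theorem with capacities, we can move each node of $U$ to a subset of its label of size $s-1$, so that each subset receives at most $\lceil\theta n\rceil\le2\theta n$ nodes of $U$.

Consider an edge that was not bad before this step. Suppose that just one endpoint moves, from $a$ to $a'$, and that the other has label $b$. Since $|b|\le|a'|$, a clash would give $b\subseteq a'\subseteq a$, which is impossible. Suppose instead that both endpoints move. They clash only if their new labels are equal. Their old labels were distinct, so in that case at least one endpoint is in $U$. Each node shares its new label with at most $2\theta n$ nodes of $U$, so there are at most $2\theta n^2$ such edges.
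\end{proof}

Using Lemma~\ref{lem:fewstrong} in place of Lemma~\ref{lem:few} in the proof of Theorem~\ref{thm:sep}, we obtain the following.

\begin{theorem}\label{thm:strong}
For any $m$, any nonnegative costs, and $\eps,\delta\in(0,1/2]$, there is an algorithm that with probability at least $1-\delta$ returns an $\eps$-strongly separating labeling whose cost is at most that of an optimal strongly separating labeling. It has the running time stated in Theorem~\ref{thm:sep}.
\end{theorem}

\section{Sparse Graphs: Tight Guarantees}\label{sec:sparse}
We now require $\bad(L)\le\eps|E|$. Throughout, $\eps\le1/2$ and $m\ge2\log(1/\eps)$. Define
\[
w=\min\Big\{j:\binom mj\ge\frac1\eps\Big\},\qquad \lambda=\eps\binom m{w-1}<1.
\]
The minimum exists, and $w\le m/2$, because $\binom m{\lfloor m/2\rfloor}\ge2^{m/2}$ for $m\ge2$.

There is a simple \emph{greedy rule}. Take $\lceil1/\eps\rceil$ labels of size $w$, and let each node in turn choose the one least used by its already labeled neighbors. This leaves at most $\eps|E|$ bad edges. For strong separation we apply it to the non-isolated nodes. All of them have nonempty labels in an optimal solution, so the factor is $w$. For separation we can apply it to a $2$-approximate minimum cost vertex cover, which gives $2w$. Semidefinite programming removes the factor $2$.

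\begin{theorem}\label{thm:upper}
In time $\poly(n,m,1/\eps)$ one can find a labeling with $\bad(L)\le\eps|E|$ and cost at most $w\cdot\OPT$ for strong separation. For separation, a randomized algorithm achieves cost at most $(w+O(1))\OPT$ with high probability.
\end{theorem}

These factors are essentially optimal. In our hard instances, it is difficult to tell whether almost all nodes can be given singleton labels, or whether every labeling has, up to a constant factor, as large a fraction of bad edges as it would on a complete graph.

\begin{theorem}\label{thm:lower}
There are absolute constants $m_0,c_0$ with the following property. Fix $m\ge m_0$ and $\eps$ as above, and let $0<\alpha<w-c_0\sqrt\lambda$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, for neither problem is there a polynomial time algorithm that finds, with probability $2/3$, a labeling with $\bad(L)\le\eps|E|$ and $C(L)\le\alpha\OPT$. This holds even for unit costs and maximum degree $O(m/\eps)$.
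\end{theorem}

The proofs are in Appendix~\ref{app:sparse}. Since $\lambda<1$, and $w=O(1)$ when $m<m_0$, the threshold is $w\pm O(1)$ for both problems. If $m=\Theta(\log(1/\eps))$, then $w=\Theta(\log(1/\eps))$. Adding isolated nodes makes $|E|\le n$ without affecting the problem. This proves the conjecture of \cite[Section 7]{AMM}. The constant factor in that conjecture has to be understood as independent of $\eps$, in view of the greedy rule.

At the other extreme, let $\eps=m^{-c}$ for a fixed non-integer $c>0$, and let $m\to\infty$. Then $w=\lceil c\rceil$ and $\lambda\to0$, so the threshold for strong separation tends to exactly $\lceil c\rceil$.

\section{Open Questions}
Our main algorithm is randomized, and its exponent has a factor $\log^5(1/\eps)$ that Theorem~\ref{thm:time} does not account for. Is there a deterministic algorithm with a similar running time, or any algorithm with exponent $O(1/\eps)$?

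For sparse graphs, the constant $c_0$ that we obtain is very large, and it would be interesting to find the exact threshold. We have also not treated $m<2\log(1/\eps)$ in that setting.

\appendix
\section{Missing Details From Section~\ref{sec:sparse}}\label{app:sparse}
For large $m$, the bound $\binom mj\ge(m/j)^j$ gives $\binom m{\lceil m/4\rceil}\ge2^{m/2}$. So $w\le\lceil m/4\rceil$ and $w+3\le m/3$, which implies
\begin{equation}\label{eq:growth}
\binom mj\ge2\binom m{j-1}\qquad(1\le j\le w+3).
\end{equation}

\subsection{The Algorithm for Separating Set Systems}
\begin{lemma}\label{lem:gauss}
Let $0\le r\le1$. Let $(X_i,Y_i)$, $i\in[k]$, be i.i.d.\ pairs of jointly Gaussian standard variables with correlation at most $-r$. If $k$ exceeds an absolute constant, then the probability that $X_i$ and $Y_i$ are maximized at the same index is at most $3k^{-1-r}$.
\end{lemma}
\begin{proof}
Let $\Psi(x)=\Pr[X_1\ge x]$. Write $Y_1=-r'X_1+\sqrt{1-r'^2}\,Z$, where $r'\ge r$ and $Z$ is a standard Gaussian independent of $X_1$. For $x,y>0$, the events $X_1\ge x$ and $Y_1\ge y$ together imply $Z\ge y+rx$. Shifting the Gaussian density gives
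\[
\Pr[X_1\ge x,\ Y_1\ge y]\le\Psi(x)\Psi(y+rx)\le\Psi(x)\Psi(y)e^{-rxy}.
\]
Let $X^*=\max_{i\ge2}X_i$ and $Y^*=\max_{i\ge2}Y_i$. Each of $\Psi(X^*)$ and $\Psi(Y^*)$ is a minimum of $k-1$ independent uniform variables. By Cauchy--Schwarz, $\E[\Psi(X^*)\Psi(Y^*)]\le2/(k(k+1))$. For large $k$ we have $\Psi(\sqrt{\ln k})\ge k^{-2/3}$. Distinguishing whether both $X^*$ and $Y^*$ are at least $\sqrt{\ln k}$, we get
\[
k\Pr[X_1\ge X^*,\ Y_1\ge Y^*]\le2k^{-1-r}+2k(1-k^{-2/3})^{k-1}\le3k^{-1-r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Only separation remains. If $w$ is below a suitable absolute constant, the factor $2w$ suffices. So assume that $w$, and hence $m$, is large. As is customary, we ignore the arbitrarily small numerical errors in solving the following semidefinite program:
\[
\min\sum_vC(v)(1-p_v)\quad\text{s.t.}\quad\|y_0\|=1,\quad p_v=\|y_v\|^2=\langle y_v,y_0\rangle,\quad\langle y_u,y_v\rangle=0\ \ (uv\in E).
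\]
Its value is at most $\OPT$: set $y_v=y_0$ if $v$ has the empty label in an optimal solution, and $y_v=0$ otherwise. By Bessel's inequality, $p_u+p_v\le1$ on every edge. So the nodes with $p_v>1/2$ are independent, and we give them the label $\emptyset$.

For every other node, let $r_v=p_v/(1-p_v)$ and $z_v=(y_v-p_vy_0)/\sqrt{p_v(1-p_v)}$. If $p_v=0$, let $z_v$ be a unit vector in a new dimension. All $z_v$ are unit vectors, and $\langle z_u,z_v\rangle=-\sqrt{r_ur_v}$ on edges. Put
\[
j_v=\lceil(1-p_v)w\rceil+3.
\]
Draw an independent standard Gaussian vector $g_a$ for each label $a$ of size at most $w+3$. There are $O(m^4/\eps)$ such labels. Give $v$ the label $a$ of size $j_v$ that maximizes $\langle g_a,z_v\rangle$. Since $j_v\le(1-p_v)(w+8)$, the cost is always at most $(w+8)\OPT$.

An edge $uv$ can be bad only if $j_u=j_v=i+3$ for some $i\in[w/2,w]$. Put $r=w/i-1\in[0,1]$. Since $1+r_v=1/(1-p_v)\ge w/i$, and likewise for $u$, we have $\langle z_u,z_v\rangle\le-r$. By \eqref{eq:growth} and the log-concavity of the binomial coefficients,
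\[
k:=\binom m{i+3}\ge8\binom mi\ge8\binom mw^{i/w}\ge8\eps^{-1/(1+r)}.
\]
Also $k\ge2^{w/2}$ is large. By Lemma~\ref{lem:gauss}, the edge is bad with probability at most $3\eps/8$. So $\bad(L)\le\eps|E|$ with probability at least $5/8$, and we repeat the rounding to amplify this.
\end{proof}

\subsection{Hardness of Approximation}
A \emph{2-to-1 game} is a bipartite multigraph $(U\cup Y,F)$ without isolated vertices, with a map $\pi_e:[2R]\to[R]$ for each $e\in F$ under which every element has two preimages. An assignment $\sigma$ satisfies $e=(u,y)$ if $\pi_e(\sigma(u))=\sigma(y)$. The \emph{value} is the largest fraction of $F$ that can be satisfied.

\begin{fact}[\cite{DKKMS,KMS}]\label{fact:games}
For every $\eta>0$ there is $R$ such that it is NP-hard to distinguish 2-to-1 games of value at least $1-\eta$ from those of value at most $\eta$.
\end{fact}

The \emph{spectral radius} of a symmetric Markov operator is its norm on functions of mean zero.

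\begin{fact}[{\cite[Section 3.2]{GS}}]\label{fact:op}
For $q\ge6$ there is a symmetric Markov operator $\T$ on $[q]^2$, of spectral radius at most $4/(q-1)$, that moves $(x_1,x_2)$ only to pairs $(x_1',x_2')$ with $\{x_1,x_2\}\cap\{x_1',x_2'\}=\emptyset$.
\end{fact}

Let $f=\sum_Sf_S$ be the orthogonal (Efron--Stein) decomposition of a function on a finite product space with the uniform measure. Define $\Inf_j^{\le k}(f)=\sum_{S\ni j,\,|S|\le k}\|f_S\|_2^2$. This is convex in $f$, and $\sum_j\Inf_j^{\le k}(f)\le k\|f\|_2^2$. If the coordinates are grouped in pairs, then the influence $\Inf^{\le k}$ of a pair is at most the sum of the influences $\Inf^{\le2k}$ of its two members.

\begin{fact}\label{fact:inv}
Let $\T$ be a symmetric Markov operator on a finite set $\Omega$, of spectral radius at most $\rho<1$. For every $\xi>0$ there are $\tau>0$ and $k$ such that, for every $R$ and every $g:\Omega^R\to[0,1]$ with $\max_j\Inf_j^{\le k}(g)<\tau$,
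\[
\langle g,\T^{\otimes R}g\rangle\ge(\E g)^{2/(1-\rho)}-\xi.
\]
\end{fact}

This combines two results. By \cite[Theorem 3.1]{DMR}, the left side is at least, up to $\xi$, the probability that two $\rho$-correlated Gaussians fall in opposite half-lines of measure $\E g$ each. By reverse hypercontractivity \cite{Borell}, that probability is at least $(\E g)^{2/(1-\rho)}$.

\smallskip\noindent\textbf{Parameters.} Let $m$ be large. Put $q=\lfloor m/4\rfloor$, $\rho=4/(q-1)\le20/m$, and $\kappa=2/(1-\rho)\le2+80/m$. Take $\T$ from Fact~\ref{fact:op}, and take $\tau,k$ from Fact~\ref{fact:inv} with $\xi=\eps2^{-m-1}$. Put $d=\lceil2m/\eps\rceil$ and $B=\lceil1000d/\eps\rceil$. Finally, take a game from Fact~\ref{fact:games} with $\eta<\eps\tau^2/(32k)$. We will require $\eta$ to be smaller still at the end.

\smallskip\noindent\textbf{The Graph.} The nodes are the triples $(u,x,i)$ with $u\in U$, $x\in[q]^{2R}$ and $i\in[B\deg(u)]$. Let $n$ be their number, and give them unit costs. For $e\in F$ and $z\in([q]^2)^R$, define $z^e\in[q]^{2R}$ by writing the two entries of $z_j$ in the two positions $\pi_e^{-1}(j)$, in increasing order of position.

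Define a distribution $\mathcal D$ on pairs of nodes as follows. Pick $y\in Y$ with probability proportional to its degree, and two independent uniform edges $e=(u,y)$ and $e'=(u',y)$ at $y$. Pick $z$ uniformly, and obtain $z'$ from $z$ by a step of $\T^{\otimes R}$. Output $(u,z^e,i)$ and $(u',(z')^{e'},i')$, with $i,i'$ independent and uniform. Each of the two nodes is uniformly distributed.

Draw $dn$ independent samples from $\mathcal D$. Discard a sample if it is a loop, if it equals another sample as an unordered pair, or if one of its nodes lies in more than $12d$ samples. The remaining samples are the edges of a simple graph $G$ of maximum degree at most $12d$.

For a given sample, the first two events have probabilities at most $1/B$ and $2d/B$. The number of other samples containing a given node is binomial with mean at most $2d$. By the Chernoff bound, the third event has probability at most $2\cdot2^{-12d}$. The sum is at most $\eps/100$. Hence, with probability at least $0.99$, at most $\eps dn$ samples are discarded.

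\begin{lemma}\label{lem:yes}
If the game has value at least $1-\eta$, then with probability at least $0.99$ the graph $G$ has a strongly separating labeling of cost at most $(1+400\eta dm)n$.
\end{lemma}
\begin{proof}
Let $\sigma$ be an optimal assignment, and color $(u,x,i)$ with $x_{\sigma(u)}\in[q]$. If $\sigma$ satisfies both $e$ and $e'$, then the two colors are entries of $z_{\sigma(y)}$ and $z'_{\sigma(y)}$, so they differ. Thus a sample is monochromatic with probability at most $2\eta$. By Markov's inequality, with probability at least $0.99$, the set $Z$ of endpoints of monochromatic edges has size at most $400\eta dn$.

Give each node outside $Z$ its color as a singleton label. Properly color $G[Z]$ with $12d+1$ labels from the middle level of the subsets of $[m]\setminus[q]$. For large $m$ there are enough of them, because this level has at least $2^{3m/4}/(m+1)$ members and $d\le2m2^{m/2}+1$. No edge is bad, and the cost is at most $n+m|Z|$.
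\end{proof}

For a labeling $L$, let $\mu_a$ be the fraction of nodes with label $a$. Let $\col(L)$ be the probability that a pair drawn from $\mathcal D$ has equal labels.

\begin{lemma}\label{lem:col}
If the game has value at most $\eta$, then every labeling satisfies $\col(L)\ge\sum_a\mu_a^\kappa-\eps$.
\end{lemma}
\begin{proof}
Define $f_{u,a}(x)=\Pr_i[L(u,x,i)=a]$ and $g_{y,a}(z)=\E_{e=(u,y)}f_{u,a}(z^e)$, and put $\mu_{y,a}=\E g_{y,a}$. With $y$ distributed as in $\mathcal D$,
\[
\col(L)=\E_y\sum_a\langle g_{y,a},\T^{\otimes R}g_{y,a}\rangle,\qquad\E_y\mu_{y,a}=\mu_a,\qquad\sum_a\mu_{y,a}=1.
\]
Call $y$ \emph{influential} if $\Inf_j^{\le k}(g_{y,a})\ge\tau$ for some $a$ and $j$. In that case, fix such a pair and assign $j$ to $y$. Assign to each $u\in U$ a uniform element of
\[
I(u)=\{\ell\in[2R]:\Inf_\ell^{\le2k}(f_{u,a})\ge\tau/4\text{ for some }a\},
\]
if this set is nonempty. Assign all other vertices arbitrarily. Since $\sum_a\|f_{u,a}\|_2^2\le1$, we have $|I(u)|\le8k/\tau$.

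Let $y$ be influential. By convexity, for at least a $\tau/2$ fraction of the edges $e=(u,y)$, the function $z\mapsto f_{u,a}(z^e)$ has $\Inf_j^{\le k}\ge\tau/2$. For each such edge, $I(u)$ meets $\pi_e^{-1}(j)$. So the value of the game is at least $\Pr[y\text{ influential}]\cdot\tau^2/(16k)$. By the choice of $\eta$, we get $\Pr[y\text{ influential}]\le\eps/2$.

If $y$ is not influential, then Fact~\ref{fact:inv} shows that its term in $\col(L)$ is at least $\sum_a\mu_{y,a}^\kappa-\eps/2$. If $y$ is influential, its term is at least $0\ge\sum_a\mu_{y,a}^\kappa-1$. Averaging over $y$ and applying Jensen's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:no}
There is an absolute constant $c_0$ such that, if the game has value at most $\eta$, then with probability at least $0.98$ every labeling of $G$ with $\bad(L)\le\eps|E|$ has cost at least $(w-c_0\sqrt\lambda)n$. This holds for both notions of clash.
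\end{lemma}
\begin{proof}
Fix a labeling with $\col(L)\ge4\eps$. By the Chernoff bound, the probability that at most $2\eps dn$ samples have equal labels is at most $e^{-\eps dn/2}\le e^{-mn}$. There are $2^{mn}$ labelings. So with probability at least $0.98$, this happens for no such labeling, and at most $\eps dn$ samples are discarded. Equal labels always clash, so in this event every $L$ with $\bad(L)\le\eps|E|$ has $\col(L)<4\eps$. By Lemma~\ref{lem:col}, it satisfies $\sum_a\mu_a^\kappa\le5\eps$.

Labels with $\mu_a<\eps$ contribute at most $\eps$ to $\sum_a\mu_a^2$. For the other labels, $\mu_a\ge2^{-m/2}$, and so $\mu_a^2\le2^{40}\mu_a^\kappa$. Therefore $\sum_a\mu_a^2\le A\eps$ with $A=2^{43}$.

Let $s_j$ be the fraction of nodes whose labels have size at most $j$. For $j\le w-1$, \eqref{eq:growth} shows that there are at most $2^{j-w+2}\binom m{w-1}$ such labels. By Cauchy--Schwarz, $s_j\le\sqrt{A\lambda2^{j-w+2}}$. Hence
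\[
\frac{C(L)}n\ge\sum_{j=0}^{w-1}(1-s_j)\ge w-5\sqrt{A\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $\eta$ small enough that also $\alpha(1+400\eta dm)<w-c_0\sqrt\lambda$. All parameters are constants, so $G$ can be built in polynomial time. Run the supposed algorithm on $G$. Accept if it returns a labeling with $\bad(L)\le\eps|E|$ and cost below $(w-c_0\sqrt\lambda)n$.

A strongly separating labeling is also separating. So for either problem, Lemma~\ref{lem:yes} shows that games of value at least $1-\eta$ are accepted with probability at least $0.66$. By Lemma~\ref{lem:no}, games of value at most $\eta$ are accepted with probability at most $0.02$. Fact~\ref{fact:games} now gives $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{proof}

\end{document}
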